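\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\ue}{\mathrm{e}}
\newcommand{\ui}{\mathrm{i}}
\newcommand{\TT}{\mathbb{T}^2}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title{Kinetic theory of tygers in the Galerkin-truncated two-dimensional Euler equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When the two-dimensional Euler equation is truncated to wavenumbers $|k|\le K$, spurious oscillations called tygers appear far from any small-scale structure. Ray, Frisch, Nazarenko and Matsumoto attributed them to a resonance, on numerical and phenomenological grounds. It is proved here that this mechanism operates in the nonlinear truncated equation, and its quantitative law is found. The initial vorticity is a Gaussian field, independent of $K$, which is smooth outside a prescribed region and has Fourier amplitudes $\propto|k|^{-\alpha}$, $\alpha>4$, inside it. Almost surely and for all times, as $K\to\infty$, the local enstrophy spectrum at wavenumbers of order $K$ converges to the solution of a kinetic equation. A wave which reaches the truncation circle is instantly re-emitted along the line normal to its crests, at the points having the same normal velocity and positive strain, with explicit probabilities. Where the true solution is smooth, the mean-square discrepancy is asymptotically $K^{2-2\alpha}$ times an explicit density. The set on which tygers are born and their initial growth rate are determined exactly.
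\end{abstract}
\maketitle

\section{Introduction and formulation}

Suppressing all Fourier modes of an ideal flow beyond a wavenumber $K$ leaves a finite-dimensional conservative system. Its statistical equilibria were found by Lee \cite{lee} and, in two dimensions, by Kraichnan \cite{rhk}. Simulations show that thermalization starts at the highest wavenumbers \cite{cichowlas}. Every dealiased spectral computation of inviscid flow solves such a system, so it matters how the departure from the true solution begins.

Ray, Frisch, Nazarenko and Matsumoto \cite{rfnm} (hereafter RFNM) found that it begins with localized oscillations of wavelength $2\pi/K$, which they named tygers. They explained these by a resonance between fluid particles and waves radiated by the truncation. For the two-dimensional Euler equation they proposed two rules. The velocity component normal to a thin vorticity layer must be the same at the tyger as at the layer. In addition, the stretching direction at the tyger must lie within $\pi/4$ of that normal. They gave a more systematic, though still formal, theory for the Burgers equation, and left its extension to the Euler equation as an open problem.

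Later work on the Burgers equation has addressed the collapse of tygers, their spreading and their removal \cite{vr,clark,purge}. For the Euler equation, tygers have been seen in axisymmetric flow \cite{kolluru}, and Murugan and Ray \cite{mr} gave numerical evidence that their formation is essentially one-dimensional. The rigorous results \cite{bt} bound the error in global norms but do not say where it is located. We know of no published proof that the Euler equation has tygers, and of no prediction for the share received by each resonance point. Both are given here.

Several ideas are borrowed. We use Wigner measures and their boundary values \cite{lp,gl}. The diagonalization of Toeplitz operators by factorization goes back to Rosenblum \cite{rosenblum}, and wave operators comparing them with their symbols were constructed by Sobolev and Yafaev \cite{sy}. Jumps across a sharp spectral cutoff, and the splitting of wave packets there, have been described formally and numerically for truncated quantum Hamiltonians \cite{raimond,hu,cfl}. That branching rays may recombine and interfere is known from the theory of ray splitting \cite{jss}. In our problem the equation is nonlinear, each wave splits into infinitely many branches, and the absence of interference has to be proved for the Euler flow itself.

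We now formulate the problem. Fields are $2\pi$-periodic, and $dx$ is normalized so that $\TT$ has unit area. The Euler equation is
\begin{equation}
\partial_t\omega+u\cdot\nabla\omega=0,\qquad u=\nabla^\perp\Delta^{-1}\omega,\qquad \omega(0)=\omega_0 ,
\label{euler}
\end{equation}
where $\Delta^{-1}$ annihilates constants. Its Lagrangian map is denoted $Y_t$. Let $K$ be an integer, $h=1/K$, and let $P$ be the projector on $|k|\le K$. The truncated equation is
\begin{equation}
\partial_t\omega_K+P(u_K\cdot\nabla\omega_K)=0,\qquad u_K=\nabla^\perp\Delta^{-1}\omega_K,\qquad\omega_K(0)=P\omega_0 .
\label{gt}
\end{equation}
For analytic data the discrepancy $\omega_K-\omega$ is exponentially small at any fixed time. We therefore put small scales into the data, by taking
\begin{equation}
\omega_0=\Omega+\chi\eta,\qquad
\Omega=\Omega_0+\sum_{k\ne0}c_k\,g'_k\,\ue^{\ui k\cdot x},\qquad
\eta=\sum_{k\ne0}|k|^{-\alpha}\gamma(k/|k|)\,g_k\,\ue^{\ui k\cdot x}.
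\label{data}
\end{equation}
Here $\alpha>4$, the real functions $\Omega_0$ and $\chi$ are smooth, and $\gamma$ is real, even and continuous. The numbers $c_k=c_{-k}$ are positive and decay faster than any power of $|k|$, but may be as small as one wishes. The $g_k$ and $g'_k$ are complex Gaussians of unit variance, independent apart from Hermitian symmetry. Thus $\Omega$ is a smooth background, while $\chi$ locates the small scales and $\gamma$ orients them. A thin $\supp\chi$, with $\gamma$ concentrated near its normal, imitates the vorticity layers of RFNM. Nothing in \eqref{data} depends on $K$.

Section~\ref{s:results} describes the resonance and states the results. Section~\ref{s:analysis} contains the proofs. Open problems are collected in Sec.~\ref{s:open}, and there are two technical appendices.

\section{Phenomenology and results}
\label{s:results}

\subsection{Tygers and resonance}

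The following definitions apply to any divergence-free $u\in C([0,T];H^{r_0})$ with $r_0>4$. Such a field is $C^3$ in space.

A short wave at $x$ with wavevector $K\xi$ is a point $X=(x,\xi)$ of the phase space $\cZ=\TT\times\{|\xi|\le1\}$. It moves along a \emph{ray},
\begin{equation}
\dot x=u(t,x),\qquad \dot\xi_a=-\sum_b\xi_b\,\partial_au_b(t,x).
\label{rays}
\end{equation}
We write $V$ for this vector field and $\Phi_{t,t'}$ for its flow, which preserves $dX=dx\,d\xi$. With $n=\xi/|\xi|$,
\begin{equation}
\frac{d|\xi|}{dt}=-\sigma|\xi|,\qquad \sigma(t,x,n)\equiv n\cdot(n\cdot\nabla)u .
\end{equation}
The normal strain $\sigma$ is positive exactly when the stretching direction is within $\pi/4$ of $n$. Rays cross the truncation circle $|\xi|=1$ with flux $d\nu=|\sigma|\,dt\,dx\,dn$. A boundary point $(t,x,n)$ is called \emph{absorbing} if $\sigma<0$ and \emph{emitting} if $\sigma>0$.

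Through such a point draw the line normal to the crests, and set
\begin{equation}
f(s)=n\cdot u(t,x+sn),\qquad f'(s)=\sigma(t,x+sn,n),\qquad\lambda=f(0).
\label{deff}
\end{equation}
The point is \emph{regular} if $n$ has irrational slope, $f'\neq0$ wherever $f=\lambda$, and the set $\{y\in\TT:n\cdot u(t,y)=\lambda\}$ has zero area. Almost every boundary point is regular (Appendix~\ref{a:count}). The solutions of $f(s)=\lambda$ form its \emph{resonance class}. They alternate between absorbing points $s_i^-$ and emitting points $s_j^+$, and they are infinite in number since the line is dense in $\TT$.

Let $E=\{s:f(s)<\lambda\}$ and
\begin{equation}
M(\zeta)=\exp\int_E\Big(\frac1{y-\zeta}-\frac y{1+y^2}\Big)dy,\qquad \operatorname{Im}\zeta>0 .
\label{defM}
\end{equation}
This function maps the upper half-plane into itself and extends meromorphically across the real axis, where it is real. It has simple poles at the $s_i^-$ and simple zeros at the $s_j^+$. Define positive numbers $w_i^-$ and $w_j^+$ by $M\sim w_i^-/(s_i^--\zeta)$ and $M\sim(\zeta-s_j^+)/w_j^+$ near these points, and put
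\begin{equation}
p_{ij}=\frac{w_i^-\,w_j^+}{(s_j^+-s_i^-)^2}.
\label{defp}
\end{equation}
This will be the probability that a wave absorbed at $s_i^-$ reappears at $s_j^+$. It depends only on the positions of the resonance points.

\begin{lemma}\label{l:stoch}
In a regular class, $\sum_ip_{ij}=\sum_jp_{ij}=1$.
\end{lemma}
\begin{proof}
By equidistribution of the line in $\TT$, the set $E$ has the same density on both half-lines. An integration by parts then gives
\[
\log|M(\ui R)|=\int_0^\infty[1_E(y)-1_E(-y)]\Big(\frac y{y^2+R^2}-\frac y{1+y^2}\Big)dy=o(\log R).
\]
So the Nevanlinna representations of $M$ and of $-1/M$ have no linear term. Differentiating them yields $M'(\zeta)=\sum_iw_i^-/(s_i^--\zeta)^2$ and $(-1/M)'(\zeta)=\sum_jw_j^+/(s_j^+-\zeta)^2$. Evaluate the first identity at $s_j^+$ and the second at $s_i^-$.
\end{proof}

As an example, take $f(s)=\cos s$ and $\lambda=0$. A jump of length $(2l+1)\pi$ then has probability $4/[\pi^2(2l+1)^2]$, so the two nearest emitting points together receive the fraction $8/\pi^2$.

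\subsection{From tygers to a kinetic equation}

A \emph{leg} is a piece of ray inside the disk $|\xi|<1$. A \emph{history} $H$ is a finite chain of legs. The first leg starts at time zero from a point $o(H)$, the \emph{origin}. Each later leg starts at an emitting point of the class in which the preceding leg is absorbed. The \emph{weight} $p(H)$ is the product of the $p_{ij}$ over the jumps. Given a function $N_0$ on $\cZ$, set
\begin{equation}
N(t,X)=\sum_{H\text{ ending at }(t,X)}p(H)\,N_0(o(H)).
\label{sum}
\end{equation}
This is the solution, by iteration, of the kinetic problem
\begin{equation}
\partial_tN+V\cdot\nabla_XN=0\quad(|\xi|<1),\qquad
N(t,x+s_j^+n,n)=\sum_ip_{ij}\,N(t,x+s_i^-n,n).
\label{kinetic}
\end{equation}
Jumps do not change $|\xi|$, so $|\xi|$ varies by at most a factor $\ue^{Ct}$ along a history.

A \emph{test symbol} is a finite sum $a=\sum_ma_m(\xi)\ue^{-\ui m\cdot x}$ with continuous coefficients. The local spectrum of a field $\theta=P\theta$ is measured by
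\begin{equation}
\cW_K[\theta](a)=\sum_{k,m}a_m(k/K)\,\hat\theta_{k+m}\,\overline{\hat\theta_k}.
\end{equation}
For $a=a(x)$ this is $\int a\,\theta^2dx$, and for $a=a(\xi)$ it is $\sum_ka(k/K)|\hat\theta_k|^2$.

\begin{theorem}\label{t:main}
Let $\omega$ and $\omega_K$ solve \eqref{euler} and \eqref{gt} with the data \eqref{data}. Let $N$ be given by \eqref{sum}, for the untruncated velocity $u$ and
\[
N_0(x,\xi)=\chi(x)^2\,\gamma(\xi/|\xi|)^2\,|\xi|^{-2\alpha}.
\]
Almost surely, the following holds for every $t\ge0$.

(i) The weights in \eqref{sum} add up to one for almost every $X$. For every test symbol vanishing near $\xi=0$,
\begin{equation}
\lim_{K\to\infty}K^{2\alpha-2}\,\cW_K[\omega_K(t)](a)=\int_\cZ a\,N(t)\,dX .
\end{equation}

(ii) The solution $\omega(t)$ is smooth outside $Y_t(\supp\chi)$. For every smooth $\varphi$ supported outside that set,
\begin{equation}
\lim_{K\to\infty}K^{2\alpha-2}\int\varphi\,(\omega_K-\omega)^2\,dx=\int_\cZ\varphi(x)\,N(t,x,\xi)\,dX .
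\label{discrepancy}
\end{equation}
\end{theorem}

Only histories with at least one jump contribute to \eqref{discrepancy}; these are the tygers. Their amplitude is of order $K^{1-\alpha}$, like that of the discarded tail $(1-P)\omega_0$, even though the true solution has no small scales at their location.

By Lemma~\ref{l:stoch}, constants solve \eqref{kinetic}; they describe equipartition of enstrophy. Each jump replaces the absorbed intensities by averages of them. In this sense the limit equation is irreversible, although \eqref{gt} is reversible.

\subsection{The birth of tygers}

At $t=0$ define
\begin{equation}
J(x)=\int_{\sigma(0,x,n)>0}\sigma(0,x,n)\,\gamma(n)^2\sum_ip_{i0}\,\chi(x+s_i^-n)^2\,dn ,
\label{defJ}
\end{equation}
where the index $0$ refers to the emitting point $x$ itself. Let $\mathcal R$ be the set of points $x$ for which there exist $n$ and $y$ with
\begin{equation}
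\gamma(n)\chi(y)\neq0,\qquad n\cdot u(0,x)=n\cdot u(0,y),\qquad \sigma(0,y,n)<0<\sigma(0,x,n).
\label{resonant}
\end{equation}

\begin{theorem}\label{t:birth}
Almost surely, for every smooth $\varphi$ supported outside $\supp\chi$,
\begin{equation}
\lim_{t\downarrow0}\ \lim_{K\to\infty}\frac{K^{2\alpha-2}}t\int\varphi\,(\omega_K-\omega)^2\,dx=\int\varphi\,J\,dx .
\end{equation}
Up to null sets, $J>0$ on $\mathcal R$ and $J=0$ elsewhere.
\end{theorem}

The conditions \eqref{resonant} are the two rules of RFNM, together with compression at the source. They are thus necessary and sufficient for the spurious enstrophy to start growing linearly in time.

Suppose, for instance, that $\sigma(0,\cdot,n)<0$ throughout $\supp\chi\neq\emptyset$ for some $n$ with $\gamma(n)\neq0$. The corresponding emitting points lie outside $\supp\chi$, so tygers are born away from the source. This event has positive probability if $\supp\chi$ lies in a small disk and $\gamma\not\equiv0$, since $\Omega$ has full support among smooth fields of given mean.

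\subsection{Energy stored in three-dimensional tygers}

Consider the three-dimensional Euler equation with spherical truncation, for data independent of $x_3$. The horizontal velocity then obeys \eqref{gt} and passively advects the vertical velocity $u_{3,K}$. The latter need not be small.

\begin{corollary}\label{c:3d}
Take the horizontal vorticity $\Omega$ and the vertical velocity $K^{-1}\chi\sum_{k\neq0}\gamma_0(k/K)g_k\ue^{\ui k\cdot x}$, with $\gamma_0$ real, even, continuous and compactly supported. Almost surely, $\cW_K[u_{3,K}(t)](a)\to\int aN(t)\,dX$ for all $t$ and all test symbols, with $N_0=\chi^2\gamma_0^2$.
\end{corollary}

The untruncated vertical velocity vanishes outside $Y_t(\supp\chi)$. The kinetic energy found there is therefore entirely spurious, and in general it has a nonzero limit as $K\to\infty$.

\section{Detailed analysis of the truncated dynamics}
\label{s:analysis}

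The proof has three parts. We first show that the small scales are advected linearly by a velocity independent of them. We then solve the linear problem, by studying the boundary layer near $|k|=K$. Finally we show that different histories do not interfere.

Call $u$ \emph{free of interference} if, for almost every origin, two distinct histories never end at the same $(t,X)$. Say that matrices $C_K$, indexed by the retained wavevectors, have \emph{symbol} $b=\sum_m\hat b_m(\xi)\ue^{\ui m\cdot x}\in C(\cZ)$ if
\[
h^2\sum_{|k|,|k+m|\le K}|C_K(k+m,k)-\hat b_m(hk)|^2\to0 .
\]

\begin{proposition}\label{p:linear}
Let the divergence-free fields $\bar u_K$ converge in $C([0,T];H^{r_0})$, $r_0>4$, to a field $u$ free of interference. Let $U(t)$ be the unitary propagator of $\partial_t\theta+P(\bar u_K\cdot\nabla\theta)=0$ on the retained modes. Let $C_K$ have a real symbol $b$, and put $\Gamma(t)=U(t)C_KU(t)^*$. Then, for every $t\le T$, the weights in \eqref{sum} add up to one almost everywhere, and for every test symbol
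\begin{equation}
h^2\sum_{k,m}a_m(hk)\,\Gamma(t;k+m,k)\to\int_\cZ a\,N(t)\,dX,\qquad N_0=b .
\label{conv}
\end{equation}
\end{proposition}

\begin{proposition}\label{p:free}
The Euler flow with the data \eqref{data} is almost surely free of interference.
\end{proposition}

Section~\ref{ss:lin} deduces Theorem~\ref{t:main} from these two statements. Proposition~\ref{p:linear} is proved in Secs.~\ref{ss:layer}--\ref{ss:hist}, and Proposition~\ref{p:free} in Sec.~\ref{ss:free}. Throughout, $\vartheta$ is a smooth nondecreasing function equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$.

\subsection{Linearization}
\label{ss:lin}

We write $\|\cdot\|_r$ for the $H^r$ norm and $\|\cdot\|$ for the $L^2$ norm. Estimates are uniform on $[0,T]$, with constants that may depend on the sample.

Almost surely $\sum_{|k|\le R}|g_k|^2\le CR^2$ for all $R\geq1$. Let $\eta_R$ be the part of $\eta$ with $|k|\le R$. Dyadic summation gives
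\begin{equation}
\|\eta_R\|_r\lesssim R^{r+1-\alpha}\quad(r>\alpha-1),\qquad\|\eta-\eta_R\|_r\lesssim R^{r+1-\alpha}\quad(r<\alpha-1).
\label{tails}
\end{equation}
Let $\omega^R,u^R$ solve \eqref{euler} with the data $\Omega+\chi\eta_R$. We use three standard facts \cite{mb,kp}. The two-dimensional Euler equation is globally well posed for $\omega\in H^r$, $r>2$. Higher norms obey $\frac d{dt}\|\omega\|_r\lesssim(\|\nabla u\|_{L^\infty}+\|\nabla\omega\|_{L^\infty})\|\omega\|_r$. Lipschitz velocities are stable in $L^2$. It follows that $\omega^R$ is bounded in $H^r$ for $r<\alpha-1$, and that
\begin{equation}
\|\omega^R\|_r\lesssim R^{r+1-\alpha}\quad(r>\alpha-1),\qquad\|u-u^R\|\lesssim R^{-\alpha}.
\label{eulerR}
\end{equation}
By interpolation, $u^R\to u$ in $C([0,T];H^{r_0})$ for $4<r_0<\alpha$.

\emph{The small scales are passive.} Choose $R=K^{1-1/(2\alpha)}$. By \eqref{eulerR} with $r$ large, $(1-P)\omega^R=O(K^{-\infty})$ in every Sobolev norm. Hence $P\omega^R$ solves \eqref{gt} up to $O(K^{-\infty})$. Let $\theta=\omega_K-P\omega^R$ and $v=u_K-Pu^R$. The energy estimate for $v$ reads
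\[
\tfrac d{dt}\|v\|\le\|\nabla Pu^R\|_{L^\infty}\|v\|+O(K^{-\infty}),
\]
so that $\|v\|\lesssim R^{-\alpha}=K^{1/2-\alpha}$. The mean of $\theta$ is conserved and is $O(K^{-\infty})$. Bernstein's inequalities then give $\|\theta\|+\|v\|_{L^\infty}\lesssim K^{3/2-\alpha}$. In the equation
\[
\partial_t\theta+P(u^R\cdot\nabla\theta)=-P(v\cdot\nabla P\omega^R+v\cdot\nabla\theta)+O(K^{-\infty})
\]
the right-hand side thus has $L^2$ norm $O(K^{1/2-\alpha}+K^{4-2\alpha})=o(K^{1-\alpha})$. With $U$ the propagator for $\bar u_K=u^R$, we obtain
\begin{equation}
\omega_K=P\omega^R+U(t)P\chi(\eta-\eta_R)+o(K^{1-\alpha})\quad\text{in }L^2 .
\label{passive}
\end{equation}

Now fix $r=\alpha-\frac12$. The fields $u^R$ are bounded in $H^r$, $r>2$, and $P$ commutes with derivatives. The commutator estimate of \cite{kp} therefore shows that $U(t)$ is bounded on $H^r$, uniformly in $K$. For $0<\varepsilon<1$ put
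\[
\gamma_\varepsilon(\xi)=|\xi|^{-\alpha}\gamma(\xi/|\xi|)\,\vartheta(|\xi|/\varepsilon),\qquad
\theta_\varepsilon=h\,U(t)P\chi\sum_k\gamma_\varepsilon(hk)g_k\ue^{\ui k\cdot x}.
\]
From \eqref{tails}--\eqref{passive},
\begin{equation}
\|\omega_K\|_r\lesssim K^{1/2},\qquad\|\omega_K-K^{1-\alpha}\theta_\varepsilon\|_r\lesssim(\varepsilon K)^{1/2}+o(K^{1/2}).
\label{Hr}
\end{equation}
Consequently, on the wavenumbers $|k|\ge\delta K$, the field $K^{\alpha-1}\omega_K$ is bounded in $L^2$ and differs from $\theta_\varepsilon$ by $O(\delta^{-r}\varepsilon^{1/2})+o(1)$.

\emph{Self-averaging.} Condition on $\Omega$ and on the $g_k$ with $|k|\le R$. This fixes $U$. Once $R<\varepsilon K$, the field $\theta_\varepsilon$ is Gaussian with covariance $h^2UC_KU^*$, where $C_K=P\chi\gamma_\varepsilon^2(-\ui h\nabla)\chi P$. Since $\gamma_\varepsilon$ is bounded and uniformly continuous, $C_K$ has the symbol $b=\chi^2\gamma_\varepsilon^2$. By Propositions~\ref{p:linear} and \ref{p:free}, the conditional mean of $\cW_K[\theta_\varepsilon](a)$ converges almost surely to $\int aN\,dX$ with $N_0=b$.

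The variable $\cW_K[\theta_\varepsilon](a)$ is a quadratic form in the $g_k$, whose matrix has rank $O(K^2)$ and norm $O(h^2)$. Its conditional variance is therefore $O(h^2)$. The fourth central moment of a Gaussian quadratic form is at most a constant times its squared variance, hence $O(h^4)$ here. By the Borel--Cantelli lemma, the deviation from the mean tends to zero almost surely, uniformly on a time grid of spacing $K^{-2}$. The form and its mean are $O(K)$-Lipschitz in $t$, so the same holds for all $t\le T$.

We apply this to countably many $a$, $\varepsilon$ and $T$, and let $\varepsilon\to0$. If $a$ vanishes near $\xi=0$, the limit $\int aN\,dX$ is independent of $\varepsilon$ for small $\varepsilon$, because $|\xi|$ changes by a bounded factor along histories. This proves Theorem~\ref{t:main}(i).

\emph{The discrepancy.} Local elliptic regularity makes $u$ one derivative smoother than $\omega$, and $Y_t$ is locally as smooth as $u$. Iterating with $\omega=\omega_0\circ Y_t^{-1}$ shows that $\omega(t)$ is smooth outside $Y_t(\supp\chi)$.

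Let $\tilde u=u_K-u$, and let $Q$ be the Fourier multiplier $1-\vartheta(4h|k|)$. From \eqref{Hr}, and from \eqref{eulerR} applied with the cutoff $K$ in place of $R$, we get $\|(1-Q)\tilde u\|\lesssim K^{-\alpha}$. Since $QP=Q$,
\[
\partial_tQ\tilde u+Q(u\cdot\nabla\tilde u+\tilde u\cdot\nabla u+\tilde u\cdot\nabla\tilde u)=\text{a gradient},\qquad Q\tilde u(0)=0 .
\]
The commutator $[Q,u\cdot\nabla]$ is bounded on $L^2$ uniformly in $K$. Also $\|\tilde u\|_{L^\infty}\lesssim K^{3/2-\alpha}=o(h)$, by the bound on $v$ and by interpolation for $u-u^R$. Hence $\frac d{dt}\|Q\tilde u\|\lesssim\|\tilde u\|$, and Gronwall's lemma gives $\|\tilde u\|\lesssim K^{-\alpha}$.

Split $\omega_K-\omega$ with the high-pass filter $\vartheta(h|k|/\delta)$. The low-pass part has norm $O(\delta K^{1-\alpha})$. The high-pass part of $\omega$ is $O(K^{-\infty})$ on $\supp\varphi$. The high-pass part of $\omega_K$ is handled by (i), with the symbol $\varphi(x)\vartheta(|\xi|/\delta)^2$, after approximating $\varphi$ uniformly by trigonometric polynomials. Letting $\delta\to0$ proves (ii).

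For Corollary~\ref{c:3d}, the horizontal data are smooth, so $v=O(K^{-\infty})$ and $u_K\to u$ in every Sobolev norm. The field $u_K$ is independent of the $g_k$. The self-averaging argument then applies directly, with $\bar u_K=u_K$ and $\gamma_0$ in place of $\gamma_\varepsilon$.

\subsection{The boundary layer in Fourier space}
\label{ss:layer}

We turn to Proposition~\ref{p:linear}. By the Cauchy--Schwarz inequality for the Hilbert--Schmidt norm, all choices of $C_K$ with symbol $b$ give the same limit in \eqref{conv}. We take
\[
C_K=P\sum_{q\in\mathbb Z^2}D_q\,b(\cdot,hq)\,D_q\,P .
\]
Here $b$ is extended to $|\xi|>1$ as a constant along radii, and $D_q$ is the Fourier multiplier given by the $\ell^2$-normalized indicator of a square of side about $\sqrt K$ centered at $q$. This choice is linear in $b$, is nonnegative for $b\ge0$, and gives $C_K=P$ for $b=1$. The same three properties then hold for $\Gamma(t)$.

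Let $b$ run over a countable dense rational subspace of the real continuous functions on $\cZ$, containing $1$. All limits below are taken along subsequences common to these $b$. The final answer will not depend on the subsequence.

Write $\Gamma_m(t,k)=\Gamma(t;k+m,k)$, taken to be zero unless both wavevectors are retained. Give each $k\neq0$ the direction $n=k/|k|$ and the \emph{depth} $\rho=K-|k|$. The measures $h\sum_k\delta_{(n,\rho)}$ converge to $dn\,d\rho$ (Appendix~\ref{a:count}). We can therefore extract weak limits with bounded densities,
\begin{equation}
h^2\sum_k\Gamma_m\,\delta_{hk}\,dt\rightharpoonup N_m(t,\xi)\,d\xi\,dt,\qquad
h\sum_k\Gamma_m\,\delta_{(n,\rho)}\,dt\rightharpoonup G_m(t,n,\rho)\,dn\,d\rho\,dt .
\end{equation}
The depth of $k+m'$ is $\rho-m'\cdot n+O(h)$. So the matrix $\Gamma(t;k+m,k+m')$, with indices $m,m'$, has the limit $(N_{m-m'})$ in the bulk and the limit
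\begin{equation}
\cG_c(m,m')=G_{m-m'}(t,n,c-m'\cdot n)
\label{defG}
\end{equation}
at depth $c$. For $0\le b\le1$, both limits lie between $0$ and the identity. In particular $N=\sum_mN_m\ue^{\ui m\cdot x}$ is a function with values in $[0,1]$. (Until the end of Sec.~\ref{ss:hist}, $N$ denotes this limit.) Moreover $\cG_c=\Pi_c\cG_c\Pi_c$, where $\Pi_c$ projects on $\{m:m\cdot n\le c\}$.

Let $\hat u_l$ be the Fourier coefficients of $\bar u_K$, so that $\hat u_l\cdot l=0$. When $k$ and $k+m$ are retained,
\begin{equation}
\ui\,\partial_t\Gamma_m(k)=\sum_l\big[\hat u_l\cdot(k+m)\,\Gamma_{m-l}(k)-(\hat u_l\cdot k)\,\Gamma_{m-l}(k+l)\big].
\label{Gammaeq}
\end{equation}
Multiply by $h$ and pass to the limit in the layer. The time derivative drops out, leaving
\begin{equation}
\big[\,\Pi_c\,(n\cdot u)\,\Pi_c,\ \cG_c\,\big]=0 ,
\label{commute}
\end{equation}
where $n\cdot u(t,\cdot)$ acts by convolution on $\ell^2(\mathbb Z^2)$.

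Next, test \eqref{Gammaeq} against $\psi(k)=a(t,hk)\,\vartheta((K-|k|)/L)$, with $a$ smooth, zero near $t=T$, and $L>|m|+1$. Shifting $k$ in the last term gives
\begin{equation}
\ui\sum_k\psi\,\partial_t\Gamma_m=\sum_{k,l}\Gamma_{m-l}(k)\big\{(\hat u_l\cdot m)\psi(k)+(\hat u_l\cdot k)[\psi(k)-\psi(k-l)]\big\}.
\label{tested}
\end{equation}
The second derivatives of $\psi$ are $O(h^2)$, plus $O(L^{-2})$ on an annulus whose translates contain $O(KL)$ lattice points. After multiplication by $h^2$, replacing $\psi(k)-\psi(k-l)$ by $l\cdot\nabla\psi(k)$ therefore costs $O(h+1/L)\sum_l|l|^2|\hat u_l|$. Equation \eqref{tested} also shows that $h^2\sum_k\psi\,\Gamma_m$ is uniformly Lipschitz in $t$, so the bulk limit holds at each fixed time.

We let $K\to\infty$ and then $L\to\infty$. The part of $\nabla\psi$ containing $\vartheta'$ produces the averages
\begin{equation}
G^L_m(t,n)=\int G_m(t,n,\rho)\,\vartheta'(\rho/L)\,\frac{d\rho}L .
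\label{GL}
\end{equation}
Along a subsequence they converge weakly to the Fourier coefficients of a bounded function $N^\partial(t,x,n)$. The Fourier coefficients of $\sigma$ are $\ui(l\cdot n)(\hat u_l\cdot n)$. We thus obtain, first for the functions $a(t,\xi)\ue^{-\ui m\cdot x}$ and then by density for all $C^1$ functions $a(t,X)$ vanishing near $t=T$,
\begin{equation}
\iint N\,(\partial_t+V\cdot\nabla_X)a\,dX\,dt+\int b\,a(0)\,dX+\iiint\sigma N^\partial a\,dt\,dx\,dn=0 .
\label{weak}
\end{equation}

Take test functions which are constant along rays, times a cutoff in time, and use the area formula of Appendix~\ref{a:count}. Along almost every ray, $N1_{|\xi|<1}$ is then a step function which starts from $b1_{|\xi|<1}$ and jumps by $\pm N^\partial$ at each crossing of the circle. Thus $N$ is constant on legs, and $N^\partial$ is its boundary value.

The constant value on a leg is a positive linear functional of $b$, equal to one for $b=1$. Hence almost every leg carries a probability measure $\mu$ on $\cZ$ such that
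\begin{equation}
N=\int b\,d\mu .
\end{equation}
On a leg starting at time zero, $\mu$ is the Dirac mass at its origin. It remains to relate the measures on the legs which meet in a class.

\subsection{The boundary layer reduced to a scattering problem}
\label{ss:scatter}

Fix $(t,n)$. The operator $\cG$ acts on sequences of functions $(\phi_m(c))$. The unitary map
\begin{equation}
(\phi_m(c))\longmapsto\frac1{\sqrt{2\pi}}\sum_m\ue^{\ui m\cdot x}\int\phi_m(c)\,\ue^{-\ui(c-m\cdot n)s}\,dc
\label{unitary}
\end{equation}
takes them to functions of $(x,s)\in\TT\times\RR$. It turns $\Pi_c$ into the projector $\Pi$ on negative frequencies in $s$, and $n\cdot u$ into multiplication by the function $f(s)$ of \eqref{deff}.

Multiplication by $\ue^{\ui l\cdot x}$ corresponds to $\phi_m(c)\mapsto\phi_{m-l}(c-l\cdot n)$, which commutes with \eqref{defG}. Therefore $\cG$ decomposes into operators $\cG^x$ on $L^2(\RR)$, one for each base point $x$. By \eqref{commute}, $\cG^x$ commutes with the Wiener--Hopf operator
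\[
\mathsf T=\Pi f\Pi .
\]
This is the precise sense in which the formation of tygers is one-dimensional.

We identify $L^2(\{\pm f'>0\})$ with a direct integral, over the level $\lambda$, of $\ell^2$ spaces on the points $s^\pm(\lambda)$. The identification sends $\phi$ to the sequence $\phi(s^\pm)/|f'(s^\pm)|^{1/2}$. A bounded operator commuting with $f$ is then a family of matrices depending on $\lambda$. Write $\phi_\rho=\ue^{-\ui\rho s}\phi$. The next lemma is proved in Appendix~\ref{a:scatter}.

\begin{lemma}\label{l:scatter}
Let $n$ have irrational slope. The strong limits $W_\pm=\lim_{\tau\to\pm\infty}\ue^{\ui\tau\mathsf T}\Pi\ue^{-\ui\tau f}$ exist on $L^2(\{\pm f'>0\})$. They are isometries with $\mathsf TW_\pm=W_\pm f$. If $\phi$ is smooth with compact support in $\{\pm f'>0\}$, then $\|W_\pm\phi_\rho-\phi_\rho\|\to0$ as $\rho\to+\infty$. For almost every $\lambda$, the matrix of $S=W_+^*W_-$ satisfies $|S_{ji}|^2=p_{ij}$.
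\end{lemma}

The matrix $S$ is a contraction, and by Lemma~\ref{l:stoch} all its rows and columns have norm one. It is therefore unitary, and $W_+=W_-S^*$. The operators $F_\pm=W_\pm^*\cG^xW_\pm$ commute with $f$, and their matrices obey
\begin{equation}
F_+=S\,F_-\,S^* .
\label{inout}
\end{equation}

We claim that the diagonal entries of $F_\pm$ are the boundary values of $N$. Let $\phi$ be smooth with compact support, and write $\phi(s)=(2\pi)^{-1/2}\int\check\phi(c)\ue^{-\ui cs}dc$. By \eqref{defG} and \eqref{unitary},
\[
\int\ue^{-\ui l\cdot x}\langle\phi_\rho,\cG^x\phi_\rho\rangle\,dx=\int G_l(t,n,\rho+c)\,\overline{\check\phi(c-l\cdot n)}\,\check\phi(c)\,dc .
\]
Average over $\rho$ as in \eqref{GL}. The averages of $\langle\phi_\rho,\cG^x\phi_\rho\rangle$ then converge, weakly in $(t,n,x)$, to
\[
\int N^\partial(t,x+sn,n)\,|\phi(s)|^2\,ds .
\]
Now restrict to those $(t,n,x)$ for which $\supp\phi$ lies in an interval where $\pm f'>0$. There, by Lemma~\ref{l:scatter}, $\langle\phi_\rho,\cG^x\phi_\rho\rangle$ converges boundedly to the integral of $|\phi|^2$ against the diagonal of $F_\pm$. The two limits must agree, and a countable family of functions $\phi$ proves the claim.

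For almost every class, $b\mapsto F_-$ is linear and positive, and it sends $1$ to the identity. By the Riesz theorem, it is integration against a measure $F(\cdot)$ on $\cZ$ with values in the matrices between $0$ and the identity. Let $\mu_i^-$ and $\mu_j^+$ be the measures carried by the legs absorbed and emitted in the class. We have shown that, for every Borel set $B$,
\begin{equation}
\mu_i^-(B)=F(B)_{ii},\qquad\mu_j^+(B)=\big(SF(B)S^*\big)_{jj}.
\label{povm}
\end{equation}

Only two consequences will be needed. First, let $I^\mp$ be finite sets of absorbing and of emitting points, and split $F(B)^{1/2}S^*1_{I^+}$ by inserting $1_{I^-}$ and its complement before $S^*$. The triangle inequality for the Hilbert--Schmidt norm gives
\begin{equation}
\Big(\sum_{j\in I^+}\mu_j^+(B)\Big)^{1/2}\le\Big(\sum_{i\in I^-}\mu_i^-(B)\Big)^{1/2}+\Big(\sum_{j\in I^+,\ i\notin I^-}p_{ij}\Big)^{1/2}.
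\label{ineq}
\end{equation}
Second, a nonnegative matrix vanishes on every row and column where its diagonal vanishes. Hence
\begin{equation}
\mu_i^-(B)=0\ \text{ for all }i\neq i_0\quad\Longrightarrow\quad\mu_j^+(B)=p_{i_0j}\,\mu^-_{i_0}(B).
\label{single}
\end{equation}
These statements involve only the measurable quantities $\mu$ and $p$. By Appendix~\ref{a:count}, they hold in every class needed to describe almost every leg.

\subsection{Summing over histories}
\label{ss:hist}

For each leg, let $O$ be the countable set of origins of the histories ending on it, and let $D=1-\mu(O)$. We show that $D=0$ almost everywhere. In particular, no enstrophy is lost in infinite sequences of jumps.

All emitted legs of a class have the same set $O$, namely the union of the sets $O$ of the absorbed legs. Let $B$ be its complement. Then $\mu_j^+(B)=D_j^+$ and $\mu_i^-(B)\le D_i^-$.

Fix $(t,n)$. On the line through $x$, at the level $\lambda$, apply \eqref{ineq} with $I^\pm$ the points satisfying $|s|\le\ell$. Take $L^2$ norms in $(x,\lambda)$, use \eqref{lines} and divide by $\sqrt{2\ell}$. With $\sigma_\pm=\max(\pm\sigma,0)$, the result is
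\[
\Big(\int\sigma_+D\,dx\Big)^{1/2}\le\Big(\int\sigma_-D\,dx\Big)^{1/2}+\Big(\int\sigma_+\sum_ip_{i0}\min\Big(1,\frac{|s_i^-|}{2\ell}\Big)dx\Big)^{1/2},
\]
where in the last integral the line is based at the emitting point. By Lemma~\ref{l:stoch} and dominated convergence, this last term vanishes as $\ell\to\infty$. Hence $\int\sigma D\,dx\le0$. Since $D$ is constant on legs and vanishes on those starting at time zero, the area formula gives
\[
\int_\cZ D(t,X)\,dX=\int_0^t\!\iint\sigma D\,dx\,dn\,dt'\le0 .
\]
So $D=0$, and $\mu$ is carried by $O$.

Now let $H$ be a history ending on a typical leg, with last jump from $i_0$ to $j$. As $u$ is free of interference, $o(H)$ is not the origin of any history ending at an absorbing point $i\neq i_0$ of that class. Hence $\mu_i^-(\{o(H)\})=0$ for these $i$, and \eqref{single} applies with $B=\{o(H)\}$. Induction on the number of jumps gives $\mu(\{o(H)\})=p(H)$. Distinct histories ending on the leg have distinct origins, so
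\[
\mu=\sum_Hp(H)\,\delta_{o(H)} .
\]
This is \eqref{sum}. The weights add up to one because $\mu$ is a probability measure, and Proposition~\ref{p:linear} is proved.

\subsection{Absence of interference}
\label{ss:free}

We prove more than Proposition~\ref{p:free}: almost surely, for almost every origin, \emph{no two legs descending from that origin ride on the same fluid particle}. This suffices, since two histories with a common end point have their last legs on the same particle.

Fix the origin. Its descendant legs form a tree. We label the children of a leg by their order along the line, so that legs are indexed by a fixed countable set. Let $q_e\in\TT$ be the Lagrangian label of the particle carrying the leg $e$. By Fubini's theorem and Appendix~\ref{a:count}, it is enough to show, for each pair $e\neq e'$, that the following event has probability zero: both legs exist, all jumps leading to them are regular, and $q_e=q_{e'}$.

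We argue by induction on the sum of the generations of $e$ and $e'$. We may assume that the generation of $e$ is at least that of $e'$. Let $d$ be the parent of $e$.

If $d$ is $e'$ or the parent of $e'$, the two particles occupy different points of one irrational line at the same instant. Then $q_e\neq q_{e'}$. Otherwise $d$ is not an ancestor of $e'$. By the induction hypothesis, we may assume that $q_d$ differs from the labels of all the other strict ancestors of $e$ and $e'$.

Perturb $\omega_0$ by a small multiple of a smooth function $\delta\omega_0$. The velocity depends on this multiple in a $C^1$ way, with values in $C([0,T];H^{r_0-1})\subset C([0,T];C^2)$. Its variation solves
\begin{equation}
\partial_t\delta\omega+u\cdot\nabla\delta\omega+\delta u\cdot\nabla\omega=0,\qquad\delta u=\nabla^\perp\Delta^{-1}\delta\omega .
\label{lineuler}
\end{equation}
The finitely many crossings which define $e$ and $e'$ are transversal, so $q_e$ and $q_{e'}$ also vary in a $C^1$ way. The jump conditions involve values of $u$ only, and $\nabla u$ enters only through \eqref{rays}. Therefore $\delta q_e$ is a linear functional of $\delta u$, controlled by $\sup|\delta u|$ and by the values of $\nabla\delta u$ along the strict ancestors of $e$. The same is true for $e'$.

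We construct a short-wave perturbation, of the kind used in \cite{fv}, for which $\delta q_e\neq\delta q_{e'}$. Let $\varphi$ be a smooth bump equal to $1$ at $q_d$, supported in a small disk which avoids the labels of the other strict ancestors. For a vector $\kappa_0\neq0$ and a large $\Lambda$, put
\[
\Sigma=\kappa_0\cdot(Y_t^{-1}-q_d),\qquad\kappa=\nabla\Sigma,\qquad\theta=\varphi(Y_t^{-1})\cos\Lambda\Sigma,\qquad\psi=-\frac{\theta}{\Lambda^2|\kappa|^2},
\]
and take $\delta\omega_0=\theta(0)$. The field $\theta$ is exactly advected by $u$.

Choose $0<\beta<\min(1,r_0-4)$, so that $Y_t\in C^{3,\beta}$. In the H\"older norm $C^\beta$, both $\nabla\psi$ and $\Delta\psi-\theta$ are $O(\Lambda^{\beta-1})$. The remainder $\mathsf r=\delta\omega-\theta$ vanishes initially and satisfies
\[
\partial_t\mathsf r+u\cdot\nabla\mathsf r=-\delta u\cdot\nabla\omega,\qquad\delta u=\nabla^\perp\psi+\nabla^\perp\Delta^{-1}(\mathsf r+\theta-\Delta\psi).
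\]
Schauder's estimate and Gronwall's lemma give $\|\mathsf r\|_{C^\beta}=O(\Lambda^{\beta-1})$. Hence, uniformly as $\Lambda\to\infty$,
\[
\delta u\to0,\qquad\partial_a\delta u_b-\theta\,\frac{\kappa_a\kappa_b^\perp}{|\kappa|^2}\to0 .
\]

Now $\theta=1$ on the leg $d$, and $\theta=0$ on the other strict ancestors. In the limit, $\delta q_{e'}=0$ and the initial point of $d$ is unperturbed. Along $d$, the covector $\kappa$ obeys the same linear equation \eqref{rays} as $\xi$, and $\kappa^\perp\cdot\xi$ is constant by incompressibility. If $d$ lasts from $t_1$ to $t_2$, Duhamel's formula gives in the limit
\begin{equation}
\delta x(t_2)=0,\qquad\delta\xi(t_2)=-\kappa(t_2)\,(\kappa^\perp\cdot\xi)\int_{t_1}^{t_2}\frac{dt}{|\kappa|^2}.
\end{equation}
Choose $\kappa_0$ so that $\kappa(t_2)$ is perpendicular to $n=\xi(t_2)$. The time of absorption is then unchanged to first order, while $n$ turns by $\delta n=\delta\xi(t_2)\neq0$. The emitting point $x+sn$ of $e$ moves by $s\,\delta n+n\,\delta s$. This is nonzero, since $s\neq0$ and $\delta n\perp n$. Thus $\delta(q_e-q_{e'})\neq0$ for large $\Lambda$.

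By the same H\"older estimate for \eqref{lineuler}, this variation is continuous in $\delta\omega_0\in C^\beta$. It is therefore nonzero for at least one of the perturbations $\cos(k\cdot x)$, $\sin(k\cdot x)$ with $k\neq0$. Fix such a direction. On each line of initial data parallel to it, the points where $q_e=q_{e'}$ with nonzero variation are isolated, hence countable. Because $c_k>0$, the conditional law of $\omega_0$ on such a line has a density. These points therefore have probability zero. A countable union over directions completes the induction and the proof of Proposition~\ref{p:free}.

\subsection{The birth rate}

We finally prove Theorem~\ref{t:birth}. For small $t$, only emitted legs contribute to \eqref{discrepancy}. By the area formula, its right-hand side equals
\[
\int_0^t dt'\iint\sigma_+(t',x,n)\,N(t',x,n)\,\varphi(x_t)\,1_{\{\text{the leg lasts until }t\}}\,dx\,dn ,
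\]
where $x_t$ is the position of the leg at time $t$. The integrand is bounded, since the origins concerned have $|\xi|\ge\ue^{-Ct}$.

Fix an emitting point $(0,x,n)$ which is regular. For small $t$, the leg emitted at $(t',x,n)$ lasts until $t$. As $t'\to0$, each $s_i^-$ converges by transversality, and the indicator of $E$ converges almost everywhere. By \eqref{defM}, each $p_{i0}$ converges as well. For each fixed $i$ and small $t'$, the leg absorbed at $s_i^-$ goes back directly to time zero, and its origin tends to $(x+s_i^-n,n)$.

All weights add up to one, and so do the limiting $p_{i0}$. The remaining histories therefore have vanishing total weight, and
\[
N(t',x,n)\to\gamma(n)^2\sum_ip_{i0}\,\chi(x+s_i^-n)^2
\]
as $t'\to0$ outside a null set. Dominated convergence gives \eqref{defJ}.

Clearly $J=0$ outside $\mathcal R$. If $x\in\mathcal R$, the directions $n$ for which \eqref{resonant} can be satisfied form a nonempty open set, by the implicit function theorem. For an irrational such $n$, the line through $x$ is dense. It thus crosses the level curve of $n\cdot u$ arbitrarily close to $y$, at an absorbing point where $\chi\neq0$. Since every $p_{i0}$ is positive, $J(x)>0$ for almost every $x\in\mathcal R$.

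\section{Open problems and conclusion}
\label{s:open}

For the data \eqref{data}, the resonance proposed by RFNM is the exact leading-order effect of truncation on the two-dimensional Euler equation. The truncation circle acts as a scatterer which preserves the direction of a wave and its normal velocity but moves it in space. The law \eqref{defp} says how much each resonance point receives, and \eqref{kinetic} follows the process through any number of jumps.

Three questions are not settled here. First, our small scales come from the limited smoothness of the data. With fixed analytic data, as in the simulations of RFNM, they must be generated by the flow, over a time which grows with $K$. Our estimates hold on bounded time intervals only.

Second, our tygers are too weak to act back on the flow at leading order. Their collapse, and the passage to full thermalization, involve nonlinear effects absent from \eqref{kinetic}. Even for that equation, we have not shown that solutions approach equipartition.

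Third, in three dimensions we have treated only flows independent of one coordinate. In general, wave amplitudes are stretched and rotated along legs. We expect the jump law to remain the same, but the argument against interference would have to be redone.

The kinetic picture also bears on the removal of tygers \cite{rfnm,purge}. All the spurious enstrophy in \eqref{discrepancy} has passed through the truncation circle, and afterwards it moves to lower wavenumbers at the rate $\sigma K$. This suggests that purging at time intervals $\Delta t$ must act on a band of width at least of order $K\Delta t\max\sigma$.

\appendix

\section{Lattice points and null sets}
\label{a:count}

\emph{Equidistribution.} Let $A(n,\rho)$ be smooth with compact support. For large $K$, Poisson summation gives
\[
h\sum_kA\Big(\frac k{|k|},K-|k|\Big)=\sum_{j\in\mathbb Z^2}\iint A(n,\rho)\,\ue^{-2\pi\ui(K-\rho)j\cdot n}(1-h\rho)\,d\rho\,dn .
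\]
The term $j=0$ tends to $\iint A$. For $j\neq0$, split the angular integral by a smooth cutoff into parts supported where $|j\cdot n|\ge|j|/2$ and where $|j\cdot n|\le3|j|/4$. The first part is $O(|j|^{-3})$ uniformly in $K$, by integration by parts in $\rho$, and it tends to zero for each $j$ by stationary phase in the angle. The second part is $O((K|j|)^{-3})$, by integration by parts in the angle. So the sum over $j\neq0$ tends to zero.

\emph{Rays.} For fixed $t$, the $C^1$ map $(t',x,n)\mapsto\Phi_{t,t'}(x,n)$ has Jacobian of modulus $|\sigma|$. By the area formula, the $\nu$-integral of a function equals the integral, over rays, of the sum of its values at the crossings of the circle. Rays touching the circle where $\sigma=0$ form a null set. So almost every ray has finitely many crossings in $[0,T]$, all transversal. A set of transversal boundary points is $\nu$-null if and only if the rays through it form a null set.

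\emph{Lines.} For fixed $(t,n)$ and $A\geq0$, the change of variables $\lambda=f(s)$ and translation invariance give
\begin{equation}
\int dx\int d\lambda\sum_{|s|\le\ell,\ f(s)=\lambda}A(x+sn)=2\ell\int A\,|\sigma|\,dx .
\label{lines}
\end{equation}
On each line the critical values of $f$ form a null set, and a null set of levels has a null preimage in $\{f'\neq0\}$. Only countably many level sets of $n\cdot u$ have positive area. Thus, for every $t$, almost every $(x,n)$ with $\sigma\neq0$ is regular. Likewise, a measurable property valid for almost every $(t,n,x,\lambda)$ holds in the class of $\nu$-almost every boundary point, and the classes meeting a $\nu$-null set form a $\nu$-null set.

By induction on the number of jumps, any null set of origins or of boundary points is avoided by all histories ending at almost every point. Any null set of boundary points is also avoided by all histories starting from almost every origin.

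\section{The scattering matrix}
\label{a:scatter}

Here we prove Lemma~\ref{l:scatter}.

\emph{Wave operators.} Let $\phi$ be smooth with compact support in $\{\pm f'>0\}$, and let $\pm\tau\ge0$, $\rho\ge0$, $|\tau|+\rho\ge1$. The Fourier integral of $\ue^{-\ui\tau f}\phi_\rho$ at a frequency $\varpi>0$ has a phase whose derivative has modulus at least $c(|\tau|+\rho+\varpi)$. Two integrations by parts give
\[
\|(1-\Pi)\ue^{-\ui\tau f}\phi_\rho\|\lesssim(|\tau|+\rho)^{-3/2}.
\]
The $\tau$-derivative of $\ue^{\ui\tau\mathsf T}\Pi\ue^{-\ui\tau f}$ is $-\ui\ue^{\ui\tau\mathsf T}\Pi f(1-\Pi)\ue^{-\ui\tau f}$. Integration in $\tau$ proves the existence and isometry of $W_\pm$ and the limit $\rho\to\infty$. The intertwining relation follows by shifting $\tau$.

\emph{The resolvent.} Let $z=\lambda+\ui\varepsilon$ with $\varepsilon>0$, and take $-\pi<\arg(f-z)<0$. The function $\log(f-z)$ is the restriction to the line of a $C^3$ function on $\TT$. It thus has an absolutely convergent expansion in the exponentials $\ue^{\ui(m\cdot n)s}$. Exponentiating separately the terms with $m\cdot n>0$ and the others, we factor $f-z=f_+f_-$. Multiplication by $f_-^{\pm1}$ preserves the range of $\Pi$, and multiplication by $f_+^{\pm1}$ preserves its kernel. Hence
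\begin{equation}
(\mathsf T-z)^{-1}\Pi=f_-^{-1}\,\Pi\,f_+^{-1}.
\label{resolvent}
\end{equation}
Off the diagonal, $\Pi$ has the kernel $1/[2\pi\ui(s'-s)]$. Up to an additive constant, $\log f_+$ equals $\mathcal C\log(f-z)$, where $\mathcal C A$ denotes the boundary value from above of
\[
\frac1{2\pi\ui}\int A(y)\Big(\frac1{y-\zeta}-\frac y{1+y^2}\Big)dy .
\]
The constant cancels in the product $\Psi_z(s',s)=f_+(s')f_-(s)$.

\emph{A formula for $S$.} Let $\Delta^\pm$ be bounded open intervals with $\pm f'>0$ on their closures, and let $\phi^\pm\in C_c^\infty(\Delta^\pm)$. Since $S$ commutes with $f$, we may assume that both sets $f(\supp\phi^\pm)$ lie in the interior of a compact interval $I\subset f(\Delta^+)\cap f(\Delta^-)$. Taking Abel limits, and then using Plancherel's theorem in time,
\begin{align}
\langle\phi^+,S\phi^-\rangle
&=\lim_{\varepsilon\to0}4\varepsilon^2\int_0^\infty\!\!\int_0^\infty\ue^{-2\varepsilon(\tau+\tau')}\big\langle\ue^{-\ui\tau'f}\phi^+,\ue^{-\ui(\tau+\tau')\mathsf T}\Pi\ue^{\ui\tau f}\phi^-\big\rangle\,d\tau\,d\tau'\nonumber\\
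&=\lim_{\varepsilon\to0}\frac{2\ui\varepsilon^2}\pi\int\big\langle(f-z)^{-1}\phi^+,(\mathsf T-z)^{-1}\Pi(f-\bar z)^{-1}\phi^-\big\rangle\,d\lambda .\nonumber
\end{align}
The resolvent has norm at most $1/\varepsilon$, so the values $\lambda\notin I$ contribute $O(\varepsilon)$. Put $\delta_\varepsilon(y)=\varepsilon/[\pi(y^2+\varepsilon^2)]$. Inserting \eqref{resolvent}, we find
\begin{equation}
\langle\phi^+,S\phi^-\rangle=\lim_{\varepsilon\to0}\int_Id\lambda\iint\overline{\phi^+(s')}\,\phi^-(s)\,\delta_\varepsilon(f(s')-\lambda)\,\delta_\varepsilon(f(s)-\lambda)\,\frac{\Psi_z(s',s)}{s'-s}\,ds\,ds' .
\label{Sformula}
\end{equation}

\emph{The limit $\varepsilon\to0$.} For $\lambda\in I$, let $s^\pm\in\Delta^\pm$ solve $f=\lambda$. Set $\zeta^\pm=s^\pm+\ui\varepsilon/f'(s^\pm)$, so that $\pm\operatorname{Im}\zeta^\pm>0$, and define $\tilde f$ by
\[
f(s)-z=\frac{s-\zeta^-}{s+\ui}\ \frac{s-\zeta^+}{s-\ui}\ \tilde f(s).
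\]
The first factor is analytic and nonzero in the upper half-plane, and the second in the lower one. Therefore
\[
\Psi_z(s',s)=\frac{s'-\zeta^-}{s'+\ui}\ \frac{s-\zeta^+}{s-\ui}\ \tilde f(s)\,\exp\big[\mathcal C\log\tilde f(s')-\mathcal C\log\tilde f(s)\big].
\]
The imaginary part of $\log\tilde f$ is bounded on $\RR$. On $\Delta^\pm$ we have $|f-z|\asymp|s-\zeta^\pm|$ and
\[
\frac{f(s)-z}{s-\zeta^\pm}=f'(s^\pm)+\frac{f(s)-f(s^\pm)-f'(s^\pm)(s-s^\pm)}{s-\zeta^\pm}.
\]
So $\log\tilde f$ is bounded and Lipschitz on these intervals, uniformly in $\lambda\in I$ and $\varepsilon\le1$. The modulus of $\Psi_z$ involves the distant values of $\log\tilde f$ only through their imaginary part. Hence $\Psi_z$ is uniformly bounded on $\supp\phi^+\times\supp\phi^-$.

By Fubini's theorem, $\log|f-\lambda|$ is integrable against $ds/(1+s^2)$ for almost every $\lambda$. For such $\lambda$, the function $\log\tilde f$ converges in that weighted $L^1$ space as $\varepsilon\to0$. Then $\Psi_z$ converges, uniformly on the supports, to a continuous function $\Psi_\lambda$. Dominated convergence in \eqref{Sformula} gives
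\[
S_{ji}=\frac{\Psi_\lambda(s_j^+,s_i^-)}{(s_j^+-s_i^-)\,|f'(s_j^+)f'(s_i^-)|^{1/2}} .
\]
Finally, at $\varepsilon=0$ we have $\arg(f-z)=-\pi1_E$. Comparison of $\mathcal C$ with \eqref{defM} yields
\[
|\Psi_\lambda(s',s)|^2=\frac{|f(s')-\lambda|}{|M(s')|}\ |f(s)-\lambda|\,|M(s)| .
\]
As $s'\to s_j^+$ and $s\to s_i^-$, this tends to $|f'(s_j^+)|\,w_j^+\,|f'(s_i^-)|\,w_i^-$. Thus $|S_{ji}|^2=p_{ij}$, which completes the proof.

\end{document}
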